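\documentclass[12pt,a4paper]{amsart}
\usepackage[top=35mm, bottom=35mm, left=30mm, right=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\BD}{\overline{BD}}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title{Mean sensitive tuples and IT-tuples without minimality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li, Liu, Tu and Yu conjectured that in a minimal system every mean sensitive tuple is an IT-tuple. Liu, Xu and Zhang confirmed this for minimal local Bronstein actions of amenable groups. We show that minimality is not needed. The inclusion holds for every transitive $\Z$-system, and for every action of a countable amenable group with an invariant measure of full support. We also find its limits. Every countably infinite amenable group has a null action with mean sensitive tuples, and the inclusion holds for all transitive actions of the group if and only if its FC-center has finite index.
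\end{abstract}
\maketitle

\section{Introduction}

Throughout, $G$ is a countably infinite discrete amenable group. A \emph{topological dynamical system} (\emph{t.d.s.}) $(X,G)$ consists of a compact metric space $(X,d)$ and an action of $G$ on $X$ by homeomorphisms. It is \emph{transitive} if some orbit is dense, and \emph{minimal} if all orbits are dense. It is \emph{fully supported} if some invariant Borel probability measure is positive on every nonempty open set. A minimal system is both transitive and fully supported. The \emph{FC-center} of $G$ is the normal subgroup formed by the elements with finite conjugacy class.

\medskip

Local entropy theory, which began with the entropy pairs of Blanchard \cite{B93}, describes the complexity of a system through tuples of points. Sequence entropy was localized in this way by Huang, Li, Shao and Ye \cite{HLSY03}. Kerr and Li \cite{KL07} recast the theory in terms of combinatorial independence. They identified the sequence entropy tuples with the non-diagonal IN-tuples, and introduced the smaller class of IT-tuples, which detects non-tameness.

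Sensitivity has a parallel local theory. Sensitive tuples are due to Ye and Zhang \cite{YZ08}. Mean sensitivity was studied by Li, Tu and Ye \cite{LTY15}, and mean sensitive tuples by Li, Ye and Yu \cite{LY21,LYY22}. For an ergodic measure of a $\Z$-system, Li, Liu, Tu and Yu \cite{LLTY} proved that the mean sensitive tuples are exactly the sequence entropy tuples; see also \cite{GM,LXZa}.

In the topological setting a sequence entropy tuple need not be mean sensitive. In the other direction, \cite[Theorem 1.1]{LLTY} states that mean sensitive tuples are IT-tuples in every minimal $\Z$-system that is an almost one to one extension of its maximal equicontinuous factor. The authors conjectured that minimality alone suffices. Liu, Xu and Zhang \cite{LXZb} proved this, and more generally treated the weakly mean sensitive tuples of minimal amenable group actions that satisfy the local Bronstein condition. Recently Liu \cite{Liu26} showed that a minimal amenable group action which is not mean $n$-equicontinuous has some essential IT $n$-tuple. These results all concern minimal systems, and all rely on the maximal equicontinuous factor.

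Our main result removes minimality, and with it the local Bronstein condition. We write $MS_n^{\F}(X,G)$ for the set of mean sensitive $n$-tuples along a F{\o}lner sequence $\F$, $WMS_n(X,G)$ for the set of weakly mean sensitive $n$-tuples, and $IT_n(X,G)$ for the set of IT $n$-tuples. The definitions are recalled in Section \ref{sec2}.

\begin{thm}\label{thm:main}
Let $(X,G)$ be a t.d.s. that satisfies one of the following conditions:
\begin{enumerate}
\item[(A)] $(X,G)$ is transitive and the FC-center of $G$ has finite index;
\item[(B)] $(X,G)$ is fully supported.
\end{enumerate}
Then for every $n\ge 2$ and every F{\o}lner sequence $\F$,
\[
MS_n^{\F}(X,G)\subset WMS_n(X,G)\subset IT_n(X,G).
\]
\end{thm}

Condition (A) covers every transitive action of $\Z$, or of any abelian group. Condition (B) covers every minimal action of every amenable group, and does not require transitivity.

One would like to have the inclusion for all systems, or at least for all transitive ones. The next two theorems show that neither half of (A) can be dropped. Both examples are null, so they have no sequence entropy tuples at all.

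\begin{thm}\label{thm:nontrans}
For every $G$, every F{\o}lner sequence $\F$ of $G$ and every $n\ge2$, there is a null t.d.s. $(X,G)$ such that $MS_n^{\F}(X,G)$ contains an essential tuple.
\end{thm}

\begin{thm}\label{thm:group}
If the FC-center of $G$ has infinite index, then there are a transitive null t.d.s. $(X,G)$ and a F{\o}lner sequence $\F$ with $MS_2^{\F}(X,G)\ne\emptyset$.
\end{thm}

Theorems \ref{thm:main} and \ref{thm:group} together settle the transitive case for all groups.

\begin{cor}\label{cor:class}
The following are equivalent:
\begin{enumerate}
\item the FC-center of $G$ has finite index;
\item $WMS_n(X,G)\subset IT_n(X,G)$ for every transitive t.d.s. $(X,G)$ and every $n\ge2$;
\item in every transitive t.d.s. $(X,G)$, each pair that is mean sensitive along some F{\o}lner sequence is a sequence entropy pair.
\end{enumerate}
\end{cor}

For finitely generated $G$, condition (1) says that $G$ is virtually abelian. Thus the inclusion already fails for a transitive action of the discrete Heisenberg group.

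The proof of Theorem \ref{thm:main} also has a global consequence. Call $x\in X$ a \emph{Banach diam-mean $n$-equicontinuity point} if for every $\ep>0$ it has a neighbourhood $W$ such that
\[
T_\ep(W)=\{g\in G: gW \text{ contains $n$ points at pairwise distances}\ge\ep\}
\]
has upper Banach density less than $\ep$.

\begin{cor}\label{cor:tame}
Suppose that $(X,G)$ satisfies {\rm(A)} or {\rm(B)} and has no essential IT $n$-tuple. Then the Banach diam-mean $n$-equicontinuity points form a dense $G_\delta$ set, which contains every point with dense orbit. In particular, no transitive tame $\Z$-system is mean sensitive.
\end{cor}

For minimal systems and $n=2$, this is a form of the regularity theorem of Fuhrmann, Glasner, J\"ager and Oertel \cite{FGJO}; see \cite{GJY}.

The arguments of \cite{FGJO,HLSY21,LXZb} build an independence set by finding, at each stage, a group element that splits all the open sets constructed so far. Our starting point is that it is enough to split a fixed proportion of them (Proposition \ref{prop:crit}). An independent subsequence is then extracted through a weak limit, a classical device (cf. \cite{Tal}). In case (B) we combine F{\o}lner's theorem on Bohr sets with a Steinhaus argument, in the spirit of the work of Beiglb\"ock, Bergelson and Fish \cite{BBF} on product sets. The proof of Theorem \ref{thm:group} uses a variant of the switching elements of Frisch, Hartman, Tamuz and Vahidi Ferdowsi \cite{FHTV}. Other failures of the $\Z$-theory of mean sensitivity for transitive non-abelian actions are discussed by Hauser and Liu \cite{HL26}.

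Section \ref{sec2} fixes notation and collects known facts. Theorem \ref{thm:main} is proved in Section \ref{sec3}, Theorems \ref{thm:nontrans} and \ref{thm:group} in Section \ref{sec4}, and Corollary \ref{cor:tame} in Section \ref{sec5}.

\section{Preliminaries}\label{sec2}

We write $\N=\{1,2,\dots\}$, $\Z_+=\{0,1,\dots\}$ and $[n]=\{1,\dots,n\}$. The identity of $G$ is $e$.

A \emph{F{\o}lner sequence} is a sequence $\F=(F_j)$ of nonempty finite subsets of $G$ with $|gF_j\triangle F_j|/|F_j|\to0$ for all $g\in G$. Since $G$ is infinite, $|F_j|\to\infty$. The \emph{upper density along $\F$} and the \emph{upper Banach density} of $S\subset G$ are
\[
\overline D_{\F}(S)=\limsup_{j\to\infty}\frac{|S\cap F_j|}{|F_j|},\qquad \BD(S)=\sup_{\F}\overline D_{\F}(S).
\]
Right translates $(F_jg_j)$ of a F{\o}lner sequence again form a F{\o}lner sequence. Hence $\BD$ is invariant under right as well as left translations. It is also subadditive.

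A \emph{mean} is a finitely additive probability measure defined on all subsets of $G$. If $\overline D_\F(S)>\delta$, then an ultrafilter limit of the uniform measures on the $F_j$ gives a left invariant mean $m$ with $m(S)>\delta$.

Let $(X,G)$ be a t.d.s. and let $\U=(U_1,\dots,U_n)$ be a tuple of open sets. For $W\subset X$ put
\[
S(W)=S_{\U}(W)=\{g\in G: gW\cap U_i\ne\emptyset\text{ for all }i\in[n]\}.
\]
This set increases with $W$, and
\begin{equation}\label{eq:shift}
S(hW)=S(W)h^{-1}\qquad(h\in G).
\end{equation}

A tuple in $X^n$ is \emph{non-diagonal} if its entries are not all equal, and \emph{essential} if they are pairwise distinct.

\begin{defn}[\cite{LYY22,LXZb}]
Let $\mathbf x=(x_1,\dots,x_n)\in X^n$ be non-diagonal.
\begin{enumerate}
\item $\mathbf x$ is \emph{mean sensitive along $\F$} if for all open neighbourhoods $U_i$ of $x_i$ there is $\delta>0$ such that every nonempty open set contains points $y_1,\dots,y_n$ with
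\[
\overline D_\F(\{g\in G: gy_i\in U_i\text{ for all }i\in[n]\})>\delta.
\]
\item $\mathbf x$ is \emph{weakly mean sensitive} if for all open neighbourhoods $U_i$ of $x_i$ there is $\delta>0$ such that $\BD(S_\U(W))>\delta$ for every nonempty open set $W$.
\end{enumerate}
\end{defn}

Clearly (1) implies (2). For $G=\Z$ and $F_j=\{0,\dots,j-1\}$, (1) is the notion used in \cite{LLTY}.

\begin{defn}[\cite{KL07}]
A set $I\subset G$ is an \emph{independence set} for $(U_1,\dots,U_n)$ if $\bigcap_{g\in J}g^{-1}U_{\sigma(g)}\ne\emptyset$ for every nonempty finite $J\subset I$ and every $\sigma:J\to[n]$. A tuple $\mathbf x\in X^n$ is an \emph{IT-tuple} (resp. \emph{IN-tuple}) if every tuple of neighbourhoods of its entries has an infinite independence set (resp. arbitrarily large finite independence sets).
\end{defn}

We use the following facts from \cite[Propositions 5.4 and 6.4, Theorem 5.9]{KL07}.
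\begin{itemize}
\item The sequence entropy tuples are exactly the non-diagonal IN-tuples, and the set of IN-pairs is $G$-invariant.
\item A system is null (resp. tame) if and only if it has no non-diagonal IN-pair (resp. IT-pair).
\item If a tuple $(A_1,\dots,A_n)$ of closed sets has an infinite independence set, then $A_1\times\dots\times A_n$ contains an IT-tuple.
\end{itemize}

Let $\tau:G\to K$ be the Bohr compactification of $G$. Thus $K$ is a compact Hausdorff group, $\tau$ is a homomorphism with dense image, and every finite-dimensional unitary representation of $G$ extends continuously to $K$. Let $\nu$ be the Haar probability measure of $K$.

For every F{\o}lner sequence $\F$, the measures $|F_j|^{-1}\sum_{g\in F_j}\delta_{\tau(g)}$ converge weak$^*$ to $\nu$, because each cluster point is invariant under the dense subgroup $\tau(G)$. Consequently, for $S\subset G$ and nonempty open $O\subset K$,
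\begin{equation}\label{eq:bohr}
\BD(S)\le\nu\bigl(\overline{\tau(S)}\bigr),\qquad \overline D_\F(\tau^{-1}(O))\ge\nu(O)>0.
\end{equation}

We also need the following form of F{\o}lner's theorem (see \cite[Section 5]{BBF}). We recall the short proof.

\begin{lem}\label{lem:folner}
Let $\mu$ be an invariant probability measure of $(X,G)$, and let $A$ be a Borel set with $\mu(A)>0$. Then the identity of $K$ has an open neighbourhood $O$ such that
\[
\BD(\{g\in\tau^{-1}(O): gA\cap A=\emptyset\})=0.
\]
\end{lem}

\begin{proof}
Let $\pi$ be the Koopman representation on $L^2(\mu)$. Let $\mathcal H_c$ be the closed span of its finite-dimensional invariant subspaces, and let $\mathcal H_w=\mathcal H_c^\perp$. Write $1_A=f_c+f_w$ accordingly, so that
\[
\mu(gA\cap A)=\operatorname{Re}\langle\pi_gf_c,f_c\rangle+\operatorname{Re}\langle\pi_gf_w,f_w\rangle.
\]
The first term extends to a continuous function on $K$. Its value at the identity is $c=\|f_c\|^2\ge\mu(A)^2>0$. Let $O$ be the set where it exceeds $c/2$.

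The representation on $\mathcal H_w\otimes\overline{\mathcal H_w}$ has no nonzero invariant vector. By the mean ergodic theorem, the averages of $|\langle\pi_gf_w,f_w\rangle|^2$ along any F{\o}lner sequence tend to $0$. So $\{g:|\langle\pi_gf_w,f_w\rangle|\ge c/2\}$ has upper Banach density $0$. This set contains the one in the statement.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec3}

A non-diagonal tuple has arbitrarily small neighbourhoods of which two are disjoint. So Theorem \ref{thm:main} is a consequence of the following statement.

\begin{thm}\label{thm:open}
Suppose that $(X,G)$ satisfies {\rm(A)} or {\rm(B)}. Let $\U=(U_1,\dots,U_n)$ be a tuple of open sets, two of which are disjoint, and let $\delta>0$. If $\BD(S_\U(W))>\delta$ for every nonempty open $W\subset X$, then $\U$ has an infinite independence set.
\end{thm}

\subsection{A criterion for independence}

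The criterion uses neither amenability nor any assumption on the system.

\begin{prop}\label{prop:crit}
Let $\U=(U_1,\dots,U_n)$ be a tuple of open sets, two of which are disjoint. Let $P\subset G$ and $\eta>0$. Suppose that for every finite list $W_1,\dots,W_M$ of nonempty open sets, repetitions allowed, some $g\in P$ belongs to $S(W_j)$ for at least $\eta M$ indices $j$. Then $\U$ has an infinite independence set contained in $P$.
\end{prop}

\begin{proof}
We construct elements $g_0,g_1,\ldots\in P$ and nonempty open sets $W_v$, indexed by the finite words $v$ over $[n]$. For the empty word put $W_v=X$. Once $W_v$ is defined for all $v\in[n]^k$, choose $g_k\in P$ such that
\[
V_k=\{v\in[n]^k: g_k\in S(W_v)\}
\]
has at least $\eta n^k$ elements. For $v\in[n]^k$ and $i\in[n]$ put
\[
W_{vi}=\begin{cases}W_v\cap g_k^{-1}U_i&\text{if }v\in V_k,\\ W_v&\text{otherwise.}\end{cases}
\]
These sets are open and nonempty.

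Give $\Omega=[n]^\N$ the uniform product measure $\mathbb P$, and let
\[
\Omega_k=\{\omega:\omega_1\cdots\omega_k\in V_k\},\qquad \Omega_k^i=\{\omega\in\Omega_k:\omega_{k+1}=i\}.
\]
If $\omega\in\Omega_k^i$, then $W_{\omega_1\cdots\omega_N}\subset g_k^{-1}U_i$ for all $N>k$. Therefore
\begin{equation}\label{eq:transfer}
\Omega_{k_1}^{i_1}\cap\dots\cap\Omega_{k_l}^{i_l}\ne\emptyset\quad\Longrightarrow\quad g_{k_1}^{-1}U_{i_1}\cap\dots\cap g_{k_l}^{-1}U_{i_l}\ne\emptyset.
\end{equation}

Choose an infinite set $\Lambda\subset\N$ along which $1_{\Omega_k}$ converges weakly in $L^2(\mathbb P)$, say to $\phi$. Then $\phi\ge0$ and $\int\phi\,d\mathbb P\ge\eta$. If $\psi$ depends only on the first $k$ coordinates, then
\[
\int_{\Omega_k^i}\psi\,d\mathbb P=\frac1n\int_{\Omega_k}\psi\,d\mathbb P.
\]
Functions of finitely many coordinates are dense in $L^2(\mathbb P)$. So $1_{\Omega_k^i}\to\phi/n$ weakly along $\Lambda$, for each $i\in[n]$.

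We now choose $k_1<k_2<\cdots$ in $\Lambda$ such that, for each $l$, all of the $n^l$ sets $A=\Omega_{k_1}^{i_1}\cap\dots\cap\Omega_{k_l}^{i_l}$ satisfy $\int_A\phi\,d\mathbb P>0$. For $l=0$ this holds with $A=\Omega$. If it holds for $l$, then for each such $A$ and each $i\in[n]$,
\[
\int_{A\cap\Omega_k^i}\phi\,d\mathbb P\longrightarrow\frac1n\int_A\phi^2\,d\mathbb P>0\qquad(k\to\infty,\ k\in\Lambda).
\]
So any sufficiently large $k\in\Lambda$ can serve as $k_{l+1}$.

By \eqref{eq:transfer}, $\{g_{k_l}:l\in\N\}$ is an independence set for $\U$. Since two of the $U_i$ are disjoint, \eqref{eq:transfer} also shows that the $g_{k_l}$ are pairwise distinct.
\end{proof}

To check the hypothesis we use the following observation, which follows by integrating a sum of indicator functions.
\begin{itemize}
\item[$(*)$] If $M$ sets each have measure at least $\eta$ for a finitely additive probability measure, then some point lies in at least $\eta M$ of them.
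\end{itemize}

\subsection{Transitive case}

Left invariant means on a group with finite conjugacy classes are right invariant \cite{Pat}. The same argument gives the next lemma.

\begin{lem}\label{lem:right}
Suppose that the FC-center $H$ of $G$ has finite index $q$. For every left invariant mean $m$ there is a right invariant mean $m'$ with $m'\ge m/q$.
\end{lem}

\begin{proof}
Let $h\in H$. Its centralizer $Z$ has finite index, and $gh=(tht^{-1})g$ for all $g\in tZ$. Thus right multiplication by $h$ agrees with a left translation on each of the finitely many cosets $tZ$. Hence $m(Sh)=m(S)$ for all $S\subset G$. It follows that $m(Sg)$ depends only on the coset $gH$, and we may take
\[
m'(S)=\frac1q\sum_{gH\in G/H}m(Sg).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:open} under {\rm(A)}]
Let $q$ be the index of the FC-center, and let $x$ have dense orbit. Given nonempty open sets $W_1,\dots,W_M$, choose $h_j\in G$ with $h_jx\in W_j$. Then $V=\bigcap_jh_j^{-1}W_j$ is a nonempty open set, and \eqref{eq:shift} gives $S(W_j)\supset S(V)h_j^{-1}$.

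Take a left invariant mean $m$ with $m(S(V))>\delta$, and let $m'$ be as in Lemma \ref{lem:right}. Then
\[
m'(S(W_j))\ge m'(S(V))>\delta/q\qquad(1\le j\le M).
\]
By $(*)$, Proposition \ref{prop:crit} applies with $P=G$ and $\eta=\delta/q$.
\end{proof}

\subsection{Fully supported case}

Here $\mu$ is an invariant probability measure of full support, and $\U$ and $\delta$ are as in Theorem \ref{thm:open}. For a nonempty open set $W\subset X$ put
\[
L(W)=\overline{\tau(S(W))}\subset K.
\]
By \eqref{eq:bohr}, $\nu(L(W))>\delta$. We first pass from this set to its interior.

\begin{lem}\label{lem:interior}
For every nonempty open $W\subset X$ we have $\nu(\Int L(W))\ge\delta$.
\end{lem}

\begin{proof}
Write $N(p,W)=\{h\in G:hp\in W\}$ and fix a F{\o}lner sequence $\F$. Fatou's lemma gives
\[
\int\overline D_\F(N(p,W))\,d\mu(p)\ge\mu(W)>0.
\]
So by \eqref{eq:bohr} there is $p\in X$ for which $B=\overline{\tau(N(p,W))}$ has positive Haar measure.

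Let $V_k$ be the open ball of radius $1/k$ about $p$, and put $C=\bigcap_kL(V_k)$. The intersection is decreasing, so $\nu(C)\ge\delta$. If $h\in N(p,W)$, then $V_k\subset h^{-1}W$ for large $k$, and \eqref{eq:shift} gives $C\subset L(W)\tau(h)$. As $L(W)$ is closed, it follows that
\[
CB^{-1}\subset L(W).
\]

The function $\theta(t)=\nu(C\cap tB)$ is the convolution of $1_C$ and $1_{B^{-1}}$. It is therefore continuous and has integral $\nu(C)\nu(B)$. It is also bounded by $\nu(B)$. So the open set $\{\theta>0\}$ has measure at least $\nu(C)$. This set is contained in $CB^{-1}$, hence in $L(W)$.
\end{proof}

\begin{lem}\label{lem:shrink}
Let $W\subset X$ be a nonempty open set. Every nonempty open subset $Q$ of $K$ with $Q\subset L(W)$ contains a nonempty open set $Q'$ such that
\[
\BD(\tau^{-1}(Q')\setminus S(W))=0.
\]
\end{lem}

\begin{proof}
Choose $g\in S(W)$ with $\tau(g)\in Q$. The sets $A_i=W\cap g^{-1}U_i$ are open and nonempty, so they have positive measure. Apply Lemma \ref{lem:folner} to each of them. We get an open neighbourhood $O$ of the identity and a set $Z\subset G$ with $\BD(Z)=0$ such that $hA_i\cap A_i\ne\emptyset$ for all $i\in[n]$ and all $h\in\tau^{-1}(O)\setminus Z$.

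For such $h$ we have $gh\in S(W)$, because $ghW\cap U_i\supset g(hA_i\cap A_i)$. Thus $Q'=Q\cap\tau(g)O$ is nonempty and satisfies $\tau^{-1}(Q')\setminus S(W)\subset gZ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:open} under {\rm(B)}]
Let $W_1,\dots,W_M$ be nonempty open sets. By Lemma \ref{lem:interior} and $(*)$, there is $J\subset[M]$ with $|J|\ge\delta M$ such that
\[
Q=\bigcap_{j\in J}\Int L(W_j)\ne\emptyset.
\]
Applying Lemma \ref{lem:shrink} successively for each $j\in J$, we obtain a nonempty open set $Q'\subset Q$ with
\[
\BD\Bigl(\tau^{-1}(Q')\setminus\bigcap_{j\in J}S(W_j)\Bigr)=0.
\]
By \eqref{eq:bohr}, $\bigcap_{j\in J}S(W_j)$ has positive upper density along every F{\o}lner sequence. In particular it is nonempty, and Proposition \ref{prop:crit} applies with $P=G$ and $\eta=\delta$.
\end{proof}

\begin{rem}
(1) In \cite{LLTY}, independence sets are required to lie in $\Z_+$. For tuples that are mean sensitive along $F_j=\{0,\dots,j-1\}$, both proofs work with $P=\Z_+$. Under (A) we may take $m'=m$ with $m(\Z_+)=1$. Under (B) we use this F{\o}lner sequence in the last step.

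(2) If $\F$ is a two-sided F{\o}lner sequence, the means obtained from it are already right invariant. So $MS_n^\F(X,G)\subset IT_n(X,G)$ for every transitive t.d.s., whatever the group.

(3) If upper density is replaced by lower density in the definition of $MS_n^\F(X,G)$, a single mean works for all $W$. By $(*)$ and Proposition \ref{prop:crit}, the inclusion then holds for every t.d.s.
\end{rem}

\section{Proofs of Theorems \ref{thm:nontrans} and \ref{thm:group}}\label{sec4}

Both examples are generated by slowly varying functions on $G$. In this section $H$ denotes the FC-center of $G$.

\subsection{Preparations}

Enumerate $G=\{a_1,a_2,\dots\}$ and put $E_0=\{e\}$. Let $E_{r+1}$ consist of the set $E_rE_r\cup\{a_{r+1},a_{r+1}^{-1}\}$ together with all conjugates of those of its elements that lie in $H$. The sets $E_r$ are finite, symmetric and increasing, and they exhaust $G$.

Put $\|g\|=\min\{r:g\in E_r\}$. Then $\|g^{-1}\|=\|g\|$, and
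\begin{align}
\|gh\|&\le\max\{\|g\|,\|h\|\}+1&&(g,h\in G),\label{eq:ultra}\\
\|gug^{-1}\|&=\|u\|&&(g\in G,\ u\in H).\label{eq:conj}
\end{align}
By \eqref{eq:ultra}, if $\|g\|\ge\|h\|+2$, then $\|gh\|$ and $\|hg\|$ differ from $\|g\|$ by at most $1$.

Let $G$ act on $[0,1]^G$ by $(gy)(k)=y(kg)$. Fix $0<a<b<1$ and a finite set $A\subset G$. We say that $y\in[0,1]^G$ \emph{cuts out} $J\subset A$ if $y>b$ on $J$ and $y<a$ on $A\setminus J$. A family of functions \emph{shatters} $A$ if every subset of $A$ is cut out by one of its members.

\begin{lem}\label{lem:null}
Let $\mathcal Y\subset[0,1]^G$ be $G$-invariant. Suppose that for all $0<a<b<1$ the sets shattered by $\mathcal Y$ have bounded size. Then $(\overline{\mathcal Y},G)$ is null.
\end{lem}

\begin{proof}
Otherwise there is a non-diagonal IN-pair $(y,y')$. After translating it and possibly exchanging its entries, we have $y(e)<a<b<y'(e)$ for some $a,b$. So the pair of open sets $\{z:z(e)<a\}$ and $\{z:z(e)>b\}$ has arbitrarily large finite independence sets. These are shattered by $\overline{\mathcal Y}$. Cutting out a given subset is an open condition, so they are shattered by $\mathcal Y$, a contradiction.
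\end{proof}

\subsection{An example for every group}

\begin{proof}[Proof of Theorem \ref{thm:nontrans}]
Let $(v_j)_{j\ge1}$ be a sequence of finite words over $[n]$ in which every word occurs infinitely often. Write $\F=(F_l)$ and put $R_0=0$. Choose inductively $l_1<l_2<\cdots$ and integers $R_j\ge R_{j-1}+4j$ such that
\[
|F_{l_j}|\ge j\,|E_{R_{j-1}+2j}|,\qquad F_{l_j}\subset E_{R_j-2j}.
\]
For $r\ge0$ let
\[
\psi_j(r)=\max\Bigl\{0,\min\Bigl\{1,\frac{r-R_{j-1}}j,\frac{R_j-r}j\Bigr\}\Bigr\}.
\]
This function vanishes outside $(R_{j-1},R_j)$ and equals $1$ on $[R_{j-1}+j,R_j-j]$.

For $\omega\in[n]^\N$, put $c_j(\omega)=i/n$ if $\omega$ begins with the word $v_ji$, and $c_j(\omega)=0$ if $\omega$ does not begin with $v_j$. Define
\[
\psi_\omega=\sum_{j\ge1}c_j(\omega)\psi_j,\qquad y_\omega(g)=\psi_\omega(\|g\|).
\]
Then $\psi_\omega$ is $1/j$-Lipschitz on $[R_{j-1},\infty)$, and $\omega\mapsto y_\omega$ is continuous. Let $X$ be the closure of $\mathcal Y=\{gy_\omega:g\in G,\ \omega\in[n]^\N\}$.

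\smallskip
\emph{Mean sensitivity.} Let $z_i$ be the constant function $i/n$, and let $W\subset X$ be open and nonempty. By continuity there are $t\in G$ and a word $v$ such that $ty_\omega\in W$ whenever $\omega$ begins with $v$. For $i\in[n]$, choose $\omega^i$ beginning with $vi$, and put $y_i=ty_{\omega^i}\in W$.

Consider any $j\ge\max\{2,\|t\|\}$ with $v_j=v$. If $g\in F_{l_j}\setminus E_{R_{j-1}+2j}$ and $k\in E_j$, then $\|kgt\|$ differs from $\|g\|$ by at most $2$. So it lies in $[R_{j-1}+j,R_j-j]$, and
\[
(gy_i)(k)=y_{\omega^i}(kgt)=i/n.
\]
Thus for a proportion at least $1-1/j$ of the elements $g\in F_{l_j}$, each $gy_i$ agrees with $z_i$ on $E_j$.

There are infinitely many such $j$. Hence $z_i\in X$, and for any neighbourhoods $U_i$ of $z_i$ the set $\{g:gy_i\in U_i\text{ for all }i\}$ has upper density $1$ along $\F$. So $(z_1,\dots,z_n)$ is an essential tuple in $MS_n^\F(X,G)$.

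\smallskip
\emph{Nullness.} Fix $0<a<b<1$. Choose $j_0$ with $1/j_0<(b-a)/2$, and put $c=(a+b)/2$ and $q=|E_{R_{j_0}}|$. Let $|A|=N$, and suppose that $gy_\omega$ cuts out $J\subset A$. Choose $k_0\in A$ minimizing $\|k_0g\|$, and put
\[
\rho=\|k_0g\|,\qquad \ell(k)=\max\{\rho,\|kk_0^{-1}\|\}\quad(k\in A).
\]
By \eqref{eq:ultra} and the choice of $k_0$, the numbers $\|kg\|$ and $\ell(k)$ differ by at most $1$. So if $\|kg\|>R_{j_0}$, then $|y_\omega(kg)-\psi_\omega(\ell(k))|\le1/j_0$. It follows that $J$ differs in at most $q$ elements from
\[
J'=\{k\in A:\psi_\omega(\ell(k))>c\}.
\]

The set $J'$ is determined by the following data.
\begin{itemize}
\item The element $k_0$, for which there are $N$ possibilities.
\item The set $\{k\in A:\|kk_0^{-1}\|\le\rho\}$. Given $k_0$, there are at most $N$ possibilities.
\item Whether or not $\psi_\omega(\rho)>c$.
\item The numbers $\psi_\omega(\|kk_0^{-1}\|)$ for $k\in A$. Given $k_0$, these depend only on the $c_j(\omega)$ with $j$ in a fixed set $I$ of at most $N$ indices. They are therefore determined by the longest word $v_ji$ ($j\in I$, $i\in[n]$) with which $\omega$ begins, if there is one. This gives at most $nN+1$ possibilities.
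\end{itemize}
So if $\mathcal Y$ shatters $A$, then $2^N\le2N^2(nN+1)(N+1)^q$. This bounds $N$, and $(X,G)$ is null by Lemma \ref{lem:null}.
\end{proof}

\subsection{A transitive example}

From now on $H$ has infinite index in $G$.

\begin{lem}\label{lem:switch}
For every $R\in\N$ there is $t\in G\setminus E_RH$ such that $tut^{-1}\notin E_R$ for all $u\in E_R\setminus H$.
\end{lem}

\begin{proof}
For $u\notin H$ and $u'\in G$, the set $\{t:tut^{-1}=u'\}$ is either empty or a coset of the centralizer of $u$, which has infinite index. So the elements to be avoided form a finite union of cosets of subgroups of infinite index. By B.~H.~Neumann's lemma \cite{Neu}, such a union is never the whole group.
\end{proof}

For $r\in\N$ let
\[
\beta_r(g)=\max\{0,\min\{1,2-\|g\|/r\}\}.
\]
A \emph{bump} of radius $r$ and center $c\in G$ is the function $g\mapsto\beta_r(gc^{-1})$. It equals $1$ on $E_rc$ and vanishes outside its \emph{base} $E_{2r}c$. Translates of bumps are bumps.

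Fix a F{\o}lner sequence $(F_j)$. We define integers $r_j$ and $R_j=2r_j$, elements $t_j\in G$, and functions $f_j$, starting from $r_1=1$ and $f_1=\beta_1$. Given $r_j$ and $f_j$, let $t_j$ be provided by Lemma \ref{lem:switch} for $R=R_j+3$, and put
\[
\phi_j=\begin{cases}f_j&\text{if $j$ is odd},\\ \beta_{r_j}&\text{if $j$ is even},\end{cases}
\qquad\quad f_{j+1}(g)=f_j(g)+\phi_j(gt_j^{-1}).
\]
Then choose $r_{j+1}$ so large that $R_{j+1}\ge\|t_j\|+2$ and $F_{j+1}\subset E_{r_{j+1}-1}$.

Since $t_j\notin E_{R_j+3}H$, we have $t_j\notin H$, $\|t_j\|\ge R_j+4$, and
\begin{equation}\label{eq:sep}
E_{R_j+2}H\cap E_{R_j+2}t_jH=\emptyset.
\end{equation}
By induction, \eqref{eq:sep} gives the following property.
\begin{itemize}
\item[(P)] $f_j$ is a finite sum of bumps whose bases lie in $E_{R_j}$, and each coset of $H$ meets the base of at most one of these bumps.
\end{itemize}
In particular $0\le f_j\le1$. Moreover $f_{j+1}=f_j$ on $E_{R_j}$. So there is a function $f\in[0,1]^G$ that agrees with $f_j$ on $E_{R_j}$ for every $j$. Let $X=\overline{Gf}$, which is a transitive system.

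\begin{lem}\label{lem:sens}
The constant functions $\mathbf 1$ and $\mathbf 0$ form a pair in $X$ that is mean sensitive along some F{\o}lner sequence.
\end{lem}

\begin{proof}
Let $i$ be odd and $k\in E_{R_i}$. Then $kt_i\in E_{R_{i+1}}\setminus E_{R_i}$, so $f(kt_i)=f_i(k)=f(k)$. Hence $t_if\to f$ as $i\to\infty$ through odd values.

Next let $i$ be odd, let $j>i$ be even, and let $k\in E_{r_j}$. We claim that
\begin{equation}\label{eq:10}
f(kt_j)=1,\qquad f(kt_jt_i)=0.
\end{equation}
The first equality holds because $f(kt_j)=\beta_{r_j}(k)$. For the second, note that $t_i\in E_{R_j}\setminus H$ and that $g=kt_jt_i$ lies in $E_{R_{j+1}}$. If $g\in E_{R_j}$, then $t_j\in E_{R_j+2}$. If $g\in E_{R_j}t_j$, then $t_jt_it_j^{-1}\in E_{R_j+1}$. Both contradict the choice of $t_j$, so $f(g)=f_{j+1}(g)=0$.

Let $(s_j)$ be a sequence in $G$, indexed by the even positive integers, in which every element occurs infinitely often. The sets $F_jt_js_j^{-1}$, with $j$ even, form a F{\o}lner sequence $\F$.

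A nonempty open set $W\subset X$ contains $y_1=sf$ for some $s\in G$. It then contains $y_2=st_if$ for some odd $i$. Suppose that $j>i$ is even and $s_j=s$. For every $g\in F_jt_js_j^{-1}$, \eqref{eq:10} shows that $gy_1=1$ and $gy_2=0$ on $E_{r_j-1}$.

There are infinitely many such $j$. So $\mathbf 1,\mathbf 0\in X$, and $(y_1,y_2)$ visits each neighbourhood of $(\mathbf 1,\mathbf 0)$ with upper density $1$ along $\F$.
\end{proof}

It remains to prove that $X$ is null. The next lemma shows that two points of the support almost determine a translate of $f$.

\begin{lem}\label{lem:rigid}
Let $A\subset G$ be finite with $|A|\ge2$, and choose $k_0,k_1\in A$ maximizing $L=\|k_1k_0^{-1}\|$. There are $l\in\N$ and $g_0,g_1\in G$ with the following property. Whenever $f(k_0g)>0$ and $f(k_1g)>0$, the function $gf$ agrees on $A$ either with a bump or with $g'f_l$ for some $g'\in g_0H\cup g_1H$.
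\end{lem}

\begin{proof}
Let $g$ be such an element, and suppose that $gf$ does not agree on $A$ with a bump. We have $f=f_i$ on $Ag$ for large $i$. So there is a least $i$ such that $gf$ agrees on $A$ with some translate $g'f_i$. As $f_1$ is a bump, $i=j+1$ with $j\ge1$. Both $k_0g'$ and $k_1g'$ lie in $E_{R_j}\cup E_{R_j}t_j$.

Suppose that they lie in the same set $E_{R_j}t$, where $t\in\{e,t_j\}$. Then $L\le R_j+1$. Since $kg'=(kk_0^{-1})k_0g'$, the maximality of $L$ gives $Ag'\subset E_{R_j+2}t$. By \eqref{eq:sep}, $g'f_{j+1}$ agrees on $A$ with a translate of $f_j$ or of $\phi_j$. This contradicts either the minimality of $i$ or our assumption on $g$.

So, possibly after exchanging $k_0$ and $k_1$,
\begin{equation}\label{eq:anchors}
k_0g'=u,\qquad k_1g'=u't_j\qquad\text{with }u,u'\in E_{R_j}.
\end{equation}
Then $k_1k_0^{-1}=u't_ju^{-1}$. Hence $L$ differs from $\|t_j\|$ by at most $2$, and $R_j<L\le R_{j+1}$. Thus $j$ is determined by $A$, and we take $l=j+1$.

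Suppose that $g''$ also satisfies \eqref{eq:anchors}, with $w,w'$ in place of $u,u'$. Then $u't_ju^{-1}=w't_jw^{-1}$, that is,
\[
t_j(u^{-1}w)t_j^{-1}=(u')^{-1}w'.
\]
Both $u^{-1}w$ and $(u')^{-1}w'$ lie in $E_{R_j+1}$. By the choice of $t_j$, the element $(g')^{-1}g''=u^{-1}w$ belongs to $H$. So each of the two orderings of $k_0,k_1$ contributes at most one coset of $H$.
\end{proof}

\begin{lem}\label{lem:vc}
For all $0<a<b<1$ there is $q\in\N$ such that none of the following families shatters a set with more than $q+1$ elements:
\begin{enumerate}
\item the family of all bumps;
\item the family $\{g_0uf_l:u\in H\}$, for any fixed $g_0\in G$ and $l\in\N$.
\end{enumerate}
\end{lem}

\begin{proof}
Call a radius $r$ \emph{large} if $(b-a)r\ge3$, and \emph{small} otherwise. Choose $q$ so that every bump of small radius is positive at no more than $q$ points. Put $\rho_r=(2-b)r$. Then
\begin{equation}\label{eq:gap}
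\begin{aligned}
\beta_r(g)>b&\ \Longrightarrow\ \|g\|<\rho_r,\\
\beta_r(g)<a&\ \Longrightarrow\ \|g\|>\rho_r+3\quad\text{if $r$ is large.}
\end{aligned}
\end{equation}

(1) Suppose that the bumps shatter a set $B$ with $|B|\ge q+2$. Take distinct $k,k',k''\in B$, and let $g\beta_r$ cut out $B\setminus\{k''\}$. This set has more than $q$ elements, so $r$ is large. By \eqref{eq:gap},
\[
\|kg\|<\rho_r,\qquad\|k'g\|<\rho_r,\qquad\|k''g\|>\rho_r+3.
\]
By \eqref{eq:ultra}, $\|k'k^{-1}\|<\rho_r+1<\|k''k^{-1}\|$. Exchanging the roles of $k'$ and $k''$ gives $\|k''k^{-1}\|<\|k'k^{-1}\|$, a contradiction.

(2) Suppose that this family shatters a set $B$ with $|B|\ge2$. For $k\in B$, the function $f_l$ is positive somewhere on the coset $kg_0H$. By (P), it agrees on that coset with a single bump, say of radius $r(k)$ and center $c_k$. Thus
\[
(g_0uf_l)(k)=\beta_{r(k)}(\alpha_k(u)),\qquad\text{where }\alpha_k(u)=kg_0uc_k^{-1}.
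\]
By \eqref{eq:conj},
\begin{equation}\label{eq:isom}
\|\alpha_k(u)^{-1}\alpha_k(u')\|=\|u^{-1}u'\|\qquad(u,u'\in H).
\end{equation}
Choose $k\in B$ with $r=r(k)$ maximal.

Suppose that $r$ is large, and take $k'\in B\setminus\{k\}$. Choose $u,u'\in H$ such that $g_0uf_l$ cuts out $\{k,k'\}$ and $g_0u'f_l$ cuts out $\{k'\}$. Since $r(k')\le r$, \eqref{eq:gap} shows that $\|\alpha_{k'}(u)\|$, $\|\alpha_{k'}(u')\|$ and $\|\alpha_k(u)\|$ are all less than $\rho_r$. By \eqref{eq:isom} for $k'$, we get $\|u^{-1}u'\|<\rho_r+1$. By \eqref{eq:isom} for $k$, we then get $\|\alpha_k(u')\|<\rho_r+2$. But $\beta_r(\alpha_k(u'))<a$, which contradicts \eqref{eq:gap}.

So $r$ is small, and at most $q$ elements $u\in H$ satisfy $(g_0uf_l)(k)>0$. All subsets of $B$ that contain $k$ are cut out using these elements. Hence $2^{|B|-1}\le q$, and $|B|\le q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:group}]
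By Lemmas \ref{lem:null} and \ref{lem:sens}, it suffices to fix $0<a<b<1$ and bound the size $N\ge2$ of a set $A$ shattered by $Gf$.

Choose $k_0,k_1$ as in Lemma \ref{lem:rigid}. By that lemma, each of the $2^{N-2}$ subsets of $A$ containing $k_0$ and $k_1$ is cut out by a member of one of three fixed families of the kinds in Lemma \ref{lem:vc}.

The Sauer--Shelah lemma \cite{Sau} says that a collection of subsets of an $N$-element set with VC-dimension at most $s$ has at most $(N+1)^s$ members. By Lemma \ref{lem:vc}, it applies with $s=q+1$ to the subsets of $A$ cut out by each of the three families. Therefore
\[
2^{N-2}\le3(N+1)^{q+1},
\]
which bounds $N$ in terms of $a$ and $b$.
\end{proof}

\section{Tame systems and mean equicontinuity}\label{sec5}

\begin{proof}[Proof of Corollary \ref{cor:tame}]
For $\ep>0$, let $X_\ep$ be the union of all open sets $W$ with $\BD(T_\ep(W))<\ep$. It is open, and it is invariant because $T_\ep(hW)=T_\ep(W)h^{-1}$. The points in question form the set $\bigcap_{k\in\N}X_{1/k}$. A nonempty open invariant set contains every point with dense orbit. So by Baire's theorem it suffices to prove that each $X_\ep$ is dense.

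Suppose that a nonempty open set $V$ is disjoint from $X_\ep$. Cover the compact set
\[
\{(z_1,\dots,z_n)\in X^n:d(z_i,z_j)\ge\ep\text{ for }i\ne j\}
\]
by finitely many products $U_1^l\times\dots\times U_n^l$, $l\in[M]$, each formed by open sets with pairwise disjoint closures. Write $\U^l=(U_1^l,\dots,U_n^l)$. For each nonempty open $W\subset V$ we have $\BD(T_\ep(W))\ge\ep$ and $T_\ep(W)\subset\bigcup_lS_{\U^l}(W)$. So $\BD(S_{\U^l}(W))\ge\ep/M$ for some $l$.

It follows that there are $l\in[M]$ and a nonempty open set $W_0\subset V$ such that
\begin{equation}\label{eq:local}
\BD(S_{\U^l}(W))\ge\ep/M\quad\text{for every nonempty open }W\subset W_0.
\end{equation}
Indeed, otherwise we could shrink $V$ once for each $l$ and reach a set for which the inequality fails for all $l$.

Let $Y=\overline{GW_0}$. Under (A) we have $Y=X$. Under (B), the normalized restriction of a fully supported invariant measure to $GW_0$ has support $Y$. So $(Y,G)$ again satisfies (A) or (B).

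Every nonempty relatively open subset of $Y$ contains a translate of a nonempty open subset of $W_0$. By \eqref{eq:shift} and \eqref{eq:local}, Theorem \ref{thm:open} applies to $(Y,G)$ and the sets $U_i^l\cap Y$. Hence $\U^l$ has an infinite independence set, and $\overline{U_1^l}\times\dots\times\overline{U_n^l}$ contains an IT-tuple. This tuple is essential, a contradiction.

Finally, a tame system has no essential IT-pair, and a system with a Banach diam-mean $2$-equicontinuity point is not mean sensitive. This gives the last assertion.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBF} M. Beiglb\"ock, V. Bergelson and A. Fish, \emph{Sumset phenomenon in countable amenable groups}, Adv. Math. 223 (2010), 416--432.

\bibitem{B93} F. Blanchard, \emph{A disjointness theorem involving topological entropy}, Bull. Soc. Math. France 121 (1993), 465--478.

\bibitem{FHTV} J. Frisch, Y. Hartman, O. Tamuz and P. Vahidi Ferdowsi, \emph{Choquet--Deny groups and the infinite conjugacy class property}, Ann. of Math. (2) 190 (2019), 307--320.

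\bibitem{FGJO} G. Fuhrmann, E. Glasner, T. J\"ager and C. Oertel, \emph{Irregular model sets and tame dynamics}, Trans. Amer. Math. Soc. 374 (2021), 3703--3734.

\bibitem{GJY} F. Garc\'{\i}a-Ramos, T. J\"ager and X. Ye, \emph{Mean equicontinuity, almost automorphy and regularity}, Israel J. Math. 243 (2021), 155--183.

\bibitem{GM} F. Garc\'{\i}a-Ramos and V. Mu\~noz-L\'opez, \emph{Measure-theoretic sequence entropy pairs and mean sensitivity}, arXiv:2210.15004.

\bibitem{HL26} T. Hauser and C. Liu, \emph{The maximal mean equicontinuous factor via regional mean sensitivity}, arXiv:2601.11814.

\bibitem{HLSY03} W. Huang, S. Li, S. Shao and X. Ye, \emph{Null systems and sequence entropy pairs}, Ergodic Theory Dynam. Systems 23 (2003), 1505--1523.

\bibitem{HLSY21} W. Huang, Z. Lian, S. Shao and X. Ye, \emph{Minimal systems with finitely many ergodic measures}, J. Funct. Anal. 280 (2021), 109000.

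\bibitem{KL07} D. Kerr and H. Li, \emph{Independence in topological and $C^*$-dynamics}, Math. Ann. 338 (2007), 869--926.

\bibitem{LLTY} J. Li, C. Liu, S. Tu and T. Yu, \emph{Sequence entropy tuples and mean sensitive tuples}, arXiv:2210.16749.

\bibitem{LTY15} J. Li, S. Tu and X. Ye, \emph{Mean equicontinuity and mean sensitivity}, Ergodic Theory Dynam. Systems 35 (2015), 2587--2612.

\bibitem{LYY22} J. Li, X. Ye and T. Yu, \emph{Equicontinuity and sensitivity in mean forms}, J. Dynam. Differential Equations 34 (2022), 133--154.

\bibitem{LY21} J. Li and T. Yu, \emph{On mean sensitive tuples}, J. Differential Equations 297 (2021), 175--200.

\bibitem{Liu26} C. Liu, \emph{Conditional topomorphic degree and multivariate mean equicontinuity for minimal amenable group actions}, arXiv:2607.27400.

\bibitem{LXZa} C. Liu, L. Xu and S. Zhang, \emph{Independence, sequence entropy and mean sensitivity for invariant measures}, arXiv:2501.08069.

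\bibitem{LXZb} C. Liu, L. Xu and S. Zhang, \emph{Independence and mean sensitivity in minimal systems under group actions}, arXiv:2501.15622.

\bibitem{Neu} B. H. Neumann, \emph{Groups covered by permutable subsets}, J. London Math. Soc. 29 (1954), 236--248.

\bibitem{Pat} A. L. T. Paterson, \emph{Amenable groups for which every topological left invariant mean is invariant}, Pacific J. Math. 84 (1979), 391--397.

\bibitem{Sau} N. Sauer, \emph{On the density of families of sets}, J. Combin. Theory Ser. A 13 (1972), 145--147.

\bibitem{Tal} M. Talagrand, \emph{Pettis integral and measure theory}, Mem. Amer. Math. Soc. 51 (1984), no. 307.

\bibitem{YZ08} X. Ye and R. Zhang, \emph{On sensitive sets in topological dynamics}, Nonlinearity 21 (2008), 1601--1620.

\end{thebibliography}

\end{document}
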